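\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,booktabs,array}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Hone}{\dot H^1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Impart}{Im}
\DeclareMathOperator{\Repart}{Re}
\DeclareMathOperator{\tr}{tr}
\setlist[enumerate]{leftmargin=*,itemsep=3pt}
\allowdisplaybreaks[2]

\title[A short proof of the threshold classification]{A short proof of the
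nonradial threshold classification for the three-dimensional
energy-critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
We give a short proof of the theorem of Chen and Wang that classifies the
$\dot H^1(\R^3)$ solutions of the focusing quintic Schr\"odinger equation
having the energy of the ground state and at most its gradient norm.
A compact solution with a kinetic gap is excluded by one bounded function
of time, built from the mass density, which such a solution would make
convex on average. No frequency-localized Morawetz estimate is needed.
Near the ground state, a reflection argument reduces the problem to the
radial theorem of Duyckaerts and Merle. Nonradial scattering below the
ground state is not assumed; it follows from the same argument.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equation and the ground state}
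We study the equation
\begin{equation}\label{eq:nls}
 i\partial_tu+\Delta u+|u|^4u=0,\qquad u(0)=u_0\in\Hone(\R^3),
\end{equation}
whose flow preserves $E(f)=\frac12\|\nabla f\|_2^2-\frac16\|f\|_6^6$.
The operators
\[
 (g_{\lambda,y}f)(x)=\lambda^{-1/2}f\Bigl(\frac{x-y}{\lambda}\Bigr),
 \qquad \lambda>0,\ y\in\R^3,
\]
leave $E$ and the $\Hone$ norm unchanged. If $v$ is a solution, then so are
its \emph{fixed symmetry transforms}
$e^{i\theta}g_{\lambda,y}v(\lambda^{-2}(t-t_0))$ and its time reversal
$\overline{v(-t)}$. We say that $u$ scatters forward (backward) when
$e^{-it\Delta}u(t)$ has a limit in $\Hone$ as $t\to\infty$ ($t\to-\infty$).

The ground state $W(x)=(1+|x|^2/3)^{-1/2}$ solves $-\Delta W=W^5$. Write
\[
 G=\|\nabla W\|_2^2=\|W\|_6^6=3E(W),\qquad
 \Wcal=\{e^{i\theta}g_{\lambda,y}W:\theta\in\R,\ \lambda>0,\ y\in\R^3\}.
\]
By \cite{Aubin,Talenti},
\begin{equation}\label{eq:sharp}
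 \|f\|_6^6\le G^{-2}\|\nabla f\|_2^6,
\end{equation}
with equality only for multiples of elements of $\Wcal$.

Scattering for $E(u_0)<E(W)$ and $\|\nabla u_0\|_2^2<G$ is due to Kenig and
Merle \cite{KM} for radial data. For general data it is due to Killip and
Visan \cite{KV} in dimensions $d\ge5$, to Dodson \cite{Dodson4} for $d=4$,
and to Su and Zhao \cite{SZ} for $d=3$; Chung and Han \cite{CH} gave a second
proof for $d=3$. At the energy $E(W)$ the radial picture is as follows.

\begin{theorem}[Duyckaerts--Merle {\cite[Theorems 1 and 2]{DM}}]\label{thm:DM}
There is a global radial solution $W^-$ with $E(W^-)=E(W)$ and
$\|\nabla W^-(t)\|_2^2<G$ which converges to $W$ in $\Hone$ as $t\to\infty$
and belongs to $L^{10}((-\infty,0]\times\R^3)$. Every radial solution with
$E(u_0)=E(W)$ and $\|\nabla u_0\|_2^2<G$ is global, and either belongs to
$L^{10}(\R\times\R^3)$ or is a fixed symmetry transform of $W^-$ or of
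$\overline{W^-(-t)}$.
\end{theorem}

\subsection{Main result}
The radial hypothesis was removed by Su and Zhao \cite{SZthreshold} for
$d\ge5$, by Ma, Miao, Murphy and Zheng \cite{MMMZ} for $d=4$, and by Chen and
Wang \cite{CW} for $d=3$. Our purpose is to give a simpler proof of the last
result.

\begin{theorem}[Chen--Wang]\label{thm:main}
Suppose that $u_0\in\Hone(\R^3)$ satisfies $E(u_0)=E(W)$ and
$\|\nabla u_0\|_2\le\|\nabla W\|_2$. Then the solution $u$ of \eqref{eq:nls}
exists for all $t\in\R$. When the two gradient norms are equal,
$u(t)\equiv u_0\in\Wcal$. Otherwise $u$ belongs to exactly one of three classes:
\begin{enumerate}
\item solutions that scatter both forward and backward;
\item fixed symmetry transforms of $W^-$;
\item fixed symmetry transforms of $\overline{W^-(-t)}$.
\end{enumerate}
\end{theorem}

The proof in \cite{CW} uses both the scattering theorem of \cite{SZ} and the
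frequency-localized estimates behind it. We use no result of \cite{CW,SZ,CH}.
Apart from textbook inequalities, we quote only the local theory, the profile
decomposition, the classical properties of the optimizers of \eqref{eq:sharp},
and Theorem~\ref{thm:DM}. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\caption{The steps of the two proofs.}\label{tab:compare}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.22\textwidth}
>{\raggedright\arraybackslash}p{0.40\textwidth}
>{\raggedright\arraybackslash}p{0.30\textwidth}@{}}
\toprule
Step & In \cite{CW}, relying on \cite{SZ} & Here\\
\midrule
Energies below $E(W)$ & Quoted & Corollary~\ref{cor:below}\\
Infinite mass & Frequency truncation, long-time Strichartz and source estimates
 & A local mass bound\\
Variable scale & Estimates for a moving radius & Convexity of $s\mapsto s_+$\\
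Contradiction & The mass is finite, then zero & The functional is bounded\\
Dynamics near $\Wcal$ & Modulation, unstable modes, ejection, comparison
 & Virial identity, reflection, Theorem~\ref{thm:DM}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Outline of the proof}
As in \cite{KM,DM,CW}, the main task is to exclude a solution that is compact
modulo symmetries and stays away from $\Wcal$. We may assume that its spatial
scale is bounded for all $t\in\R$. Let $\Psi_\sigma(t)$ be the squared $L^2$
norm of $|u(t)|^2$ after smoothing at scale $\sigma$. We consider
\[
 \Phi_L(t)=\int_0^L\sigma^3\Bigl(\frac\sigma\Lambda-\Psi_\sigma(t)\Bigr)_+\dd\sigma ,
\]
which is obviously bounded. Its second derivative dominates an interaction
Morawetz expression for $u$ itself, with a weight cut off at distance $L$.
The cutoff errors are small multiples of
\[
 m(t)=\sup_{y,r}\frac1r\int_{B(y,r)}|u(t)|^2\dd x .
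\]
After averaging in $L$ we obtain a bounded function $\Phi$ with
$\Phi''\ge c\|u\|_4^4-\eps m$. The double Duhamel formula shows that $m$ is
controlled by $\|u\|_4^4$ on average in time, and this forces $u=0$.

It follows that a nonscattering threshold solution comes arbitrarily close to
$\Wcal$. A solution that stays close converges exponentially to a ground state.
The linearized flow grows at most linearly on odd functions, so such a solution
is symmetric in every plane through the center of its limit, and
Theorem~\ref{thm:DM} applies.

Several ideas are borrowed, although we prove the versions that we use.
Plane coercivity (Lemma~\ref{lem:plane}) is from \cite{CW}. From \cite{SZ} we
take the $L^4$ bound (Lemma~\ref{lem:L4}), the freezing of the Hessian near the
concentration center, and the choice of a radius by a level of the density
correlation. Our $\Phi_L$ is an integrated form of that choice. Weighted Sobolev
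inequalities with the same purpose as Lemma~\ref{lem:weighted} occur in
\cite{SZ,CH}. Local mass bounds by double Duhamel, and spatial truncation of the
interaction weight, go back to \cite{CKSTT,KV3}, where they are combined with
frequency truncation. The removal of the phase follows \cite{PV,SZ}. The virial
argument near $W$ is that of \cite{DM}, and compactness arguments at exit times
are used in \cite{MMMZ,CW,Upper}. The new points are the bounded functional,
the elimination of frequency truncation from the Morawetz argument, and the
reduction to the radial theorem.

Section~\ref{sec:prelim} recalls the compactness theory, and
Section~\ref{sec:rigidity} proves rigidity. Sections~\ref{sec:approach}
and~\ref{sec:local} treat the approach to $\Wcal$ and the dynamics near it.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and local theory}
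We regard $\Hone$ as a real Hilbert space, and $\perp$ refers to its inner
product. Fix a radial $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and
$\chi=1$ on $B(0,1)$. For dyadic $N$, the multiplier $\chi(\xi/N)$ defines
$P_{\le N}$, and $P_{>N}=1-P_{\le N}$, $P_N=P_{\le N}-P_{\le N/2}$. The Fourier
transform is unitary, and $M$ is the Hardy--Littlewood maximal operator on $\R$
or $\R^3$. We put $F(u)=|u|^4u$ and call $S_J(u)=\int_J\int|u|^{10}\dd x\dd t$
the size of $u$ on $J$.

Solutions are strong solutions: they are continuous in $\Hone$, have finite size
on compact intervals, and satisfy Duhamel's formula. We use the following facts
from \cite{CazW} and \cite[Section 2]{KM}.
\begin{enumerate}[label=(L\arabic*)]
\item Each datum has a unique maximal solution. If its forward size is finite,
it is forward global and scatters forward. If $e^{it\Delta}u_0$ has small
forward size, then so does $u$. The same holds backward.
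\item Let $u$ be bounded in $\Hone$ and of finite size on an interval $J\ni0$,
and let $u_n(0)\to u(0)$ in $\Hone$. Then $u_n$ exists on $J$ for large $n$, and
$u_n\to u$ in $L^\infty_t\Hone\cap L^{10}_{t,x}$ on $J$.
\item If $J$ is compact, the map from data near $u(0)$ to $C(J;\Hone)$ is $C^1$,
and its derivative solves the linearized equation. (The solution is obtained
by contraction, and $F$ is a polynomial.)
\end{enumerate}
The densities $\rho=|u|^2$ and $p=\Impart(\bar u\nabla u)$ satisfy, as
distributions,
\begin{equation}\label{eq:laws}
 \partial_t\rho=-2\operatorname{div}p,\qquad
 2\partial_tp_j=-4\partial_k\Repart(\partial_j\bar u\,\partial_ku)
 +\partial_j\Delta\rho+\tfrac43\partial_j|u|^6 .
\end{equation}
By dispersion and density,
\begin{equation}\label{eq:decay}
 \|e^{it\Delta}f\|_6\to0\quad(|t|\to\infty),
 \quad\text{uniformly for $f$ in compact subsets of $\Hone$.}
\end{equation}
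In particular, $W^-$ scatters backward but not forward.

Let $\Acal=\{f\in\Hone:E(f)\le E(W),\ \|\nabla f\|_2^2\le G\}$. For
$f\in\Acal$, \eqref{eq:sharp} gives $E(f)\ge\frac13\|\nabla f\|_2^2$, and
\begin{equation}\label{eq:strict}
 \|\nabla f\|_2^2<G\quad\text{and}\quad\|f\|_6^6<G
 \qquad\text{unless }f\in\Wcal .
\end{equation}
Since the elements of $\Wcal$ are stationary, $\Acal$ and $\Acal\setminus\Wcal$
are invariant under the flow.

\subsection{Profiles and compactness}
We recall the profile decomposition and its nonlinear counterpart
\cite{Keraani}, \cite[Section 4]{KM}, \cite[Sections 2--3]{KV}. A bounded
sequence in $\Hone$ has a subsequence of the form
\[
 f_n=\sum_{j=1}^Jg_{\lambda_n^j,y_n^j}e^{it_n^j\Delta}\phi^j+w_n^J
 \qquad(J\ge1),
\]
where $t_n^j\equiv0$ or $t_n^j\to\pm\infty$, with the following properties.
Let $U^j$ be the maximal solution with
$U^j(t_n^j)-e^{it_n^j\Delta}\phi^j\to0$ in $\Hone$.
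\begin{enumerate}[label=(P\arabic*)]
\item For each $J$, up to errors tending to zero with $n$,
\[
 \|\nabla f_n\|_2^2=\sum_{j\le J}\|\nabla\phi^j\|_2^2+\|\nabla w_n^J\|_2^2,
 \qquad E(f_n)=\sum_{j\le J}E(U^j)+E(w_n^J).
\]
\item If every $U^j$ is global with finite size, then for large $n$ the
solutions with data $f_n$ are global with uniformly bounded size.
\end{enumerate}

Let $E_c$ be the infimum of the energies of solutions in $\Acal$ with infinite
size. Then $0<E_c\le E(W)$. Let $\Ncal$ be the set of $f\in\Acal$ with
$E(f)=E_c$ whose solution has infinite size on both sides of $t=0$. It is closed
by (L2), and invariant under the flow and under the $g_{\lambda,y}$.

For $f\ne0$ define a scale $\ell(f)>0$ by
$\|\nabla e^{\ell(f)^2\Delta}f\|_2=\frac12\|\nabla f\|_2$. The function $\ell$
is continuous, and $\ell(g_{\lambda,y}f)=\lambda\ell(f)$. Choose a point $x(f)$
where $|e^{\ell(f)^2\Delta}f|$ is maximal, and put
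$f^\natural=g_{\ell(f),x(f)}^{-1}f$. If $f_n\to f\ne0$, then
$e^{\ell(f_n)^2\Delta}f_n$ converges uniformly to a nonzero function vanishing
at infinity, so its maximum points stay bounded. Consequently, if
$g_{\lambda_n,y_n}^{-1}f_n\to f\ne0$, a subsequence of $f_n^\natural$ converges
to some $g_{\lambda,y}f$.

The next two lemmas are standard \cite{KM,DM,KV}.

\begin{lemma}\label{lem:PS}
Let $u_n$ be solutions in $\Acal$ with $E(u_n)\to E_c$, whose sizes on both
sides of $t=0$ are infinite or tend to infinity. Then a subsequence of
$u_n(0)^\natural$ converges in $\Hone$ to an element of $\Ncal$.
\end{lemma}

\begin{proof}
Decompose $f_n=u_n(0)$. By (P1), \eqref{eq:sharp} and \eqref{eq:decay}, we have
$E(U^j)\ge\frac13\|\nabla\phi^j\|_2^2$, and
$E(w_n^J)\ge\frac14\|\nabla w_n^J\|_2^2$ for large $n$. Thus
$\sum_jE(U^j)\le E_c$. Each $U^j$ lies in $\Acal$: this is clear if
$t_n^j\equiv0$, and otherwise $\|\nabla\phi^j\|_2^2=2E(U^j)<G$. If all $E(U^j)$
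were less than $E_c$, then (P2) would bound the size of $u_n$. Hence one profile
has energy $E_c$, the others vanish, and
$f_n=g_{\lambda_n,y_n}e^{it_n\Delta}\phi+o(1)$ in $\Hone$. If
$t_n\to\pm\infty$, then $u_n$ has small size on one side by (L1). So
$t_n\equiv0$, and $\phi\in\Ncal$ by (L2).
\end{proof}

Take solutions of infinite size with energies tending to $E_c$, and translate
them in time so that the size is large on both sides. Lemma~\ref{lem:PS} then
shows that $\Ncal\neq\emptyset$. It also shows that
$\{f^\natural:f\in\Ncal\}$ is precompact.

\begin{lemma}\label{lem:global}
Every solution in $\Acal$ with energy $E_c$ is global.
\end{lemma}

\begin{proof}
Suppose the forward lifespan $T$ is finite, and let $t_n\uparrow T$. By (L1) and
Lemma~\ref{lem:PS}, we may assume that $u(t_n)^\natural$ converges. Then (L2)
gives $T-t_n\gtrsim\ell(u(t_n))^2$. Hence $\ell(u(t_n))\to0$ and
$u(t_n)\rightharpoonup0$. With $\chi_r=\chi(\cdot/r)$, Rellich's theorem gives
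$\|\chi_ru(t_n)\|_2\to0$. By \eqref{eq:laws},
$|\frac{\mathrm d}{\mathrm dt}\|\chi_ru\|_2^2|\lesssim r^{-1}\|\chi_ru\|_2$, so
$\|\chi_ru(0)\|_2\lesssim T/r$. Letting $r\to\infty$ gives $u=0$, which is
absurd. The backward direction is the same.
\end{proof}

Let $u$ be as in Lemma~\ref{lem:global}. Its \emph{normalized translates} at
times $t_n$ are
\[
 u_n(s)=g_{\ell_n,x_n}^{-1}u(t_n+\ell_n^2s),\qquad
 \ell_n=\ell(u(t_n)),\quad x_n=x(u(t_n)).
\]
Suppose that $u(0)\in\Ncal$, or that $S_{[0,\infty)}(u)=\infty$ and
$t_n\to\infty$. By the two lemmas and (L2), a subsequence of $u_n$ converges in
$\Hone$, locally uniformly in $s\in\R$, to a global solution in $\Ncal$.

\section{Rigidity under a kinetic gap}\label{sec:rigidity}

This section proves the following statement.

\begin{proposition}\label{prop:rigidity}
Let $\Kcal$ be a compact subset of $\Acal\setminus(\Wcal\cup\{0\})$. There is no
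global solution $u$ for which there exist $\ell(t)\in(0,1]$ and $x(t)\in\R^3$
with
\[
 g_{\ell(t),x(t)}^{-1}u(t)\in\Kcal\qquad\text{for all }t\in\R .
\]
\end{proposition}

Assume that $u$ is such a solution. Constants in this section depend only on
$\Kcal$. Compactness and $\ell\le1$ imply that, uniformly in $t$,
\begin{equation}\label{eq:tight}
 \lim_{A\to\infty}\int_{|x-x(t)|>A\ell(t)}\bigl(|\nabla u|^2+|u|^6\bigr)\dd x=0,
 \qquad \lim_{N\to0}\|\nabla P_{\le N}u(t)\|_2=0 .
\end{equation}
By \eqref{eq:decay}, scaling and $\ell\le1$, we have
$e^{\mp iT\Delta}u(t\pm T)\to0$ in $L^6$ as $T\to\infty$. Duhamel's formula
therefore gives, with convergence in $L^6$,
\begin{equation}\label{eq:duhamel}
 u(t)=-i\lim_{T\to\infty}\int_0^Te^{-i\tau\Delta}F(u(t+\tau))\dd\tau
 =i\lim_{T\to\infty}\int_0^Te^{is\Delta}F(u(t-s))\dd s .
\end{equation}

\subsection{Local mass estimates}
For $w\in\Hone$ put
\[
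 B(w)=\sup_NN^{-1}\|P_{\le N}w\|_\infty,\qquad
 \mathfrak m(w)=\sup_{y\in\R^3,\,r>0}\frac1r\int_{B(y,r)}|w|^2\dd x .
\]
We need the refined Sobolev inequality of \cite{GMO}, in the form
\begin{equation}\label{eq:refined}
 \|w\|_4^4\lesssim B(w)^2\|\nabla w\|_2^2
 \lesssim\mathfrak m(w)\|\nabla w\|_2^2 .
\end{equation}
Indeed, $|w|\le|P_{\le N}w|+|P_{>N}w|\lesssim NB(w)+N^{-1}M|\nabla w|$, and
optimizing in $N$ as in \cite{Hedberg} gives $|w|^2\lesssim B(w)M|\nabla w|$.
The bound $B(w)^2\lesssim\mathfrak m(w)$ follows from Cauchy--Schwarz and the
decay of the kernel of $P_{\le N}$. From now on,
\[
 a(t)=\|u(t)\|_4^4,\qquad m(t)=\mathfrak m(u(t)).
\]

\begin{lemma}\label{lem:L4}
The function $a$ is bounded.
\end{lemma}

\begin{proof}
Let $N_0$ be dyadic, $\eta=\sup_t\|\nabla P_{\le N_0}u(t)\|_2$, and
$b(N)=\sup_t\|P_{\le N}u(t)\|_\infty$. Bernstein's inequality gives
$b(N)\lesssim N^{1/2}$. So, for $\eps>0$ and $\omega(N)=N+\eps N^{1/2}$, the
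quantity $B_\eps=\sup_Nb(N)/\omega(N)$ is finite. The constants below do not
depend on $N_0$ or $\eps$.

For $N\le N_0$, write $u=u_1+u_2+u_3$ with $u_1=P_{\le N}u$ and
$u_3=P_{>N_0}u$. H\"older's inequality gives
\begin{align*}
 \|P_NF(u_1)\|_1&\lesssim N^{-1}\|\nabla F(u_1)\|_1
 \lesssim N^{-1}\|u_1\|_\infty\|u_1\|_6^3\|\nabla u_1\|_2,\\
 \|F(u)-F(u_1)\|_1&\lesssim\|u_1\|_\infty\|u_1\|_6^3\|u-u_1\|_2
 +\|u_2\|_4^2\|u_2\|_6^3+\|u_3\|_5^5 .
\end{align*}
Here $\|u-u_1\|_2\lesssim N^{-1}$ and $\|u_3\|_5^5\lesssim N_0^{-1/2}$. Since
$u_2$ has no frequencies below $N$ and $\omega(N)/N$ is decreasing,
$B(u_2)\lesssim B_\eps\omega(N)/N$. Using \eqref{eq:refined}, we obtain
\[
 \|P_NF(u)\|_1\lesssim N_0^{-1/2}+\eta^3B_\eps\,\omega(N)/N .
\]
On frequencies of size $N$, the $L^1\to L^\infty$ norm of $e^{-i\tau\Delta}$ is
$O(\min\{N^3,\tau^{-3/2}\})$, and the integral of this bound over $\tau>0$ is
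$O(N)$. So \eqref{eq:duhamel} and summation over the frequencies up to $N$ give
\[
 b(N)\lesssim N_0^{-1/2}N+\eta^3B_\eps\,\omega(N).
\]
This also holds for $N>N_0$, by Bernstein's inequality. By \eqref{eq:tight} we
can fix $N_0$ so that the last term is absorbed, and then
$B_\eps\lesssim N_0^{-1/2}$. Letting $\eps\to0$ bounds $B(u(t))$, and
\eqref{eq:refined} applies.
\end{proof}

For $h\ge0$ on $\R$ and $T>0$, let $[h]_T$ be the supremum of $\int_Ih\dd t$
over intervals $I$ of length $T$.

\begin{lemma}[Local mass bound]\label{lem:morrey}
For every $T>0$, we have $[m]_T\lesssim[a]_T<\infty$, with a constant
independent of $T$.
\end{lemma}

\begin{proof}
Let $f(t)=\|F(u(t))\|_1$, so that $f^2\le\|u\|_4^4\|u\|_6^6\lesssim a$. For
$s,\tau>0$, the kernel of the operator
$e^{i\tau\Delta}e^{-|\cdot-y|^2/r^2}e^{is\Delta}$ is a Gaussian integral. Its
modulus is at most
\[
 C(s\tau)^{-3/2}\Bigl|\frac1{r^2}-\frac i4\Bigl(\frac1s+\frac1\tau\Bigr)\Bigr|^{-3/2}
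 \lesssim\Bigl(s+\tau+\frac{s\tau}{r^2}\Bigr)^{-3/2}.
\]
Pair the two formulas in \eqref{eq:duhamel} against the weight
$e^{-|x-y|^2/r^2}$. The truncated integrals converge absolutely in $L^2$,
because $u$ has finite size on compact intervals. We get
\begin{align*}
 \int_{B(y,r)}|u(t)|^2\dd x
 &\lesssim\int_0^\infty\!\!\int_0^\infty
 \frac{f(t+\tau)f(t-s)}{(s+\tau+s\tau/r^2)^{3/2}}\dd\tau\dd s\\
 &\lesssim Mf(t)\int_0^\infty\frac{f(t-s)}{s^{1/2}(1+s/r^2)}\dd s
 \lesssim r\,Mf(t)^2 ,
\end{align*}
since the kernel is decreasing at each of the two steps. Thus
$m\lesssim(Mf)^2$. Let $|I|=T$, and let $3I$ be the concentric interval of
length $3T$. On $I$ we have
$Mf\lesssim M(f\mathbf 1_{3I})+(T^{-1}[f^2]_T)^{1/2}$. The $L^2$ maximal
theorem gives $[m]_T\lesssim[f^2]_T\lesssim[a]_T$, which is finite by
Lemma~\ref{lem:L4}.
\end{proof}

\subsection{Plane coercivity}
Let $P_\Pi$ denote the orthogonal projection onto a plane $\Pi\subset\R^3$.

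\begin{lemma}\label{lem:plane}
There is $c_1>0$ such that, for all $f\in\Kcal$ and all planes $\Pi$,
\[
 \|P_\Pi\nabla|f|\|_2^2-\tfrac23\|f\|_6^6\ge c_1 .
\]
\end{lemma}

\begin{proof}
Put $v=|f|$, $V=\|v\|_6^6$ and $Y=\|P_\Pi\nabla v\|_2^2$. By \eqref{eq:strict},
$V$ stays in a compact subset of $(0,G)$. In coordinates
$(x',x_3)\in\Pi\times\Pi^\perp$, the function $\lambda v(\lambda x',x_3)$ has
$L^6$ norm $G^{1/6}$ when $\lambda^2=\sqrt{G/V}$. By \eqref{eq:sharp} and
$E(v)\le E(f)\le G/3$,
\[
 G\le\|\nabla v\|_2^2+(\lambda^2-1)Y\le\tfrac23G+\tfrac13V+(\lambda^2-1)Y .
\]
Hence $Y\ge\frac13\sqrt V(\sqrt G+\sqrt V)$, that is,
$Y-\frac23V\ge\frac13\sqrt V(\sqrt G-\sqrt V)$.
\end{proof}

\subsection{Static interaction coercivity}
Let $\Gamma_\sigma(z)=\pi^{-2}\sigma(\sigma^2+|z|^2)^{-2}$ be the Poisson
kernel, whose Fourier multiplier is $e^{-\sigma|\xi|}$. Set
\[
 \Psi_\sigma(t)=\iint\Gamma_\sigma(x-y)\rho(t,x)\rho(t,y)\dd x\dd y
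 =\|\Gamma_{\sigma/2}*\rho(t)\|_2^2\le a(t).
\]
For $0<R<L$ we use the interaction weight
\[
 k=-\int_R^L\sigma^3\Gamma_\sigma\dd\sigma .
\]
With $\gamma_\sigma(z)=4\pi^{-2}\sigma^5(\sigma^2+|z|^2)^{-3}$, differentiation
gives
\[
 -D^2(\sigma^3\Gamma_\sigma)=\frac{\gamma_\sigma}{\sigma}
 \Bigl(I-\frac{6\,z\otimes z}{\sigma^2+|z|^2}\Bigr).
\]
The tangential eigenvalue of this matrix is $\gamma_\sigma/\sigma$, and the
radial one is $-\partial_\sigma\gamma_\sigma\le\gamma_\sigma/\sigma$. Therefore
\begin{equation}\label{eq:H}
 H:=D^2k+\gamma_LI=(\beta-\gamma_R)P_{z^\perp}+\gamma_RI,\qquad
 \beta:=\gamma_L+\int_R^L\gamma_\sigma\frac{\dd\sigma}{\sigma}\ge\gamma_R .
\end{equation}
In particular, $\beta P_{z^\perp}\le H\le\beta I$. The explicit formulas also
give, with absolute constants,
\begin{equation}\label{eq:beta}
 \beta(z)\lesssim\frac1{R+|z|},\qquad |\nabla H|\lesssim\frac\beta R,\qquad
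 \beta(z)\sim\beta(z')\ \text{ if }\ R+|z|\sim R+|z'| .
\end{equation}

\begin{lemma}\label{lem:weighted}
For real $w\in\Hone$ and $y\in\R^3$, with an absolute constant,
\[
 \int\beta(x-y)w^6\dd x\lesssim\|\nabla w\|_2^4
 \Bigl(\int\nabla w^TH(x-y)\nabla w\dd x+\sup_{r\ge R}(\Gamma_r*w^2)(y)\Bigr).
\]
\end{lemma}

\begin{proof}
Take $y=0$, and let $D=\{1<|x|<2\}$. On each sphere $S\subset D$ centered at
the origin, the embedding $W^{1,1}(S)\subset L^2(S)$ applied to $|w|^3$ gives
\[
 \int_Sw^6\lesssim\int_Sw^4\int_S\bigl(|P_{x^\perp}\nabla w|^2+w^2\bigr).
\]
Moreover, $\int_Sw^4\lesssim\int_D(|w|^3|\nabla w|+w^4)\lesssim\|w\|_{H^1(D)}^4$.
Integrate over the spheres and rescale to $D_j=2^jRD$, $j\ge0$. With $r=2^jR$
and $e_j=\int_{D_j}(|\nabla w|^2+|x|^{-2}w^2)$, we obtain
\[
 \int_{D_j}w^6\lesssim e_j^2\int_{D_j}\bigl(|P_{x^\perp}\nabla w|^2+r^{-2}w^2\bigr).
\]
On $D_j$, the weight $\beta$ is comparable to a constant and is $O(1/r)$. Hence
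\[
 \int_{D_j}\beta w^6\lesssim e_j^2
 \Bigl(\int_{D_j}\nabla w^TH\nabla w+(\Gamma_r*w^2)(0)\Bigr).
\]
The same bound, with $r=R$, holds on $D_{-1}=B(0,R)$. There $H\sim R^{-1}I$,
so Sobolev's inequality suffices. Finally,
$\sum_je_j\lesssim\|\nabla w\|_2^2$ by Hardy's inequality.
\end{proof}

The local mass at the concentration center will be measured by
\begin{equation}\label{eq:mu}
 \mu_\sigma(t)=(\gamma_\sigma*\rho(t))(x(t))
 \le\|\gamma_\sigma*\rho(t)\|_\infty\lesssim m(t).
\end{equation}
The last bound follows by summing over dyadic annuli.

\begin{lemma}\label{lem:static}
There is $K\ge1$ such that, for $K\ell(t)\le R<L$ and $v=|u(t)|$,
\[
 4\iint\rho(y)\Bigl[\nabla v(x)^TH(x-y)\nabla v(x)-\frac{\tr H(x-y)}3v(x)^6\Bigr]
 \dd x\dd y\ge2c_1\int_R^L\mu_\sigma\frac{\dd\sigma}\sigma-\Psi_R .
\]
\end{lemma}

\begin{proof}
Both sides scale in the same way, so we may take $\ell(t)=1$ and $x(t)=0$.
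Given a small $\eps>0$, use \eqref{eq:tight} to choose $A\ge1$ with
$\|\nabla v\|_{L^2(|x|>A)}+\|v\|_{L^6(|x|>A)}\le\eps$, and set $K=A/\eps$. Fix
$y$, and split the integral of the bracket in $x$ as
$I_{\rm in}+I_{\rm out}$ at $|x|=2A$.

The identity matrix is half the sum of three plane projections. So, by
\eqref{eq:H}, $H(y)$ is a combination of plane projections with nonnegative
coefficients whose sum is $\frac12\tr H(y)\ge\beta(y)$. Lemma~\ref{lem:plane}
gives
\[
 \int\Bigl[\nabla v^TH(y)\nabla v-\frac{\tr H(y)}3v^6\Bigr]\dd x\ge c_1\beta(y).
\]
For $|x|\le2A$, \eqref{eq:beta} gives $|H(x-y)-H(y)|\lesssim\eps\beta(y)$.
Therefore $I_{\rm in}\ge(c_1-C\eps)\beta(y)$.

Next let $w=(1-\chi(\cdot/A))v$. Then $0\le w\le v$, $w=v$ for $|x|\ge2A$, and
$\|\nabla w\|_2\lesssim\eps$. Put $\rho^*=\sup_{r\ge R}\Gamma_r*\rho$. By
Lemma~\ref{lem:weighted},
\[
 \int_{|x|>2A}\frac{\tr H(x-y)}3v^6\dd x\lesssim\eps^4
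 \Bigl(\int_{|x|>2A}\nabla v^TH(x-y)\nabla v\dd x+\beta(y)+\rho^*(y)\Bigr).
\]
The gradient term is absorbed by the one in $I_{\rm out}$. For small $\eps$ we
conclude that
\[
 I_{\rm in}+I_{\rm out}\ge\tfrac12c_1\beta(y)-C\eps^4\rho^*(y).
\]
Multiply by $4\rho(y)$ and integrate. We have
$\int\beta\rho\ge\int_R^L\mu_\sigma\dd\sigma/\sigma$. With
$\rho_1=\Gamma_{R/2}*\rho$, the semigroup property gives
$\rho^*\le\Gamma_{R/2}*M\rho_1$, so
$\int\rho\rho^*\le\int\rho_1M\rho_1\lesssim\Psi_R$. It remains to fix $\eps$
sufficiently small.
\end{proof}

\subsection{A bounded convex functional}
By Lemma~\ref{lem:L4}, $\rho$ is bounded in $L^2$ and $p$ is bounded in
$L^{4/3}$. Hence \eqref{eq:laws} shows that $\Gamma_{\sigma/2}*\rho$ belongs to
$W^{2,\infty}(\R;L^2)$, locally uniformly in $\sigma>0$. We may therefore
differentiate $\Psi_\sigma$ twice in time. This gives the interaction Morawetz
identity
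\begin{equation}\label{eq:identity}
\begin{aligned}
 \Bcal_{R,L}:={}&-\frac12\int_R^L\sigma^3\Psi_\sigma''\dd\sigma\\
 ={}&-\iint\Delta^2k\,\rho(x)\rho(y)-\frac43\iint\Delta k\,|u(x)|^6\rho(y)\\
 &+4\iint\partial_j\partial_lk\,
 \bigl[\rho(y)\Repart(\partial_j\bar u\,\partial_lu)(x)-p_j(x)p_l(y)\bigr],
\end{aligned}
\end{equation}
where the kernels are evaluated at $x-y$.

\begin{lemma}\label{lem:lower}
There is $C_1>0$ such that, for $K\ell(t)\le R<L$,
\[
 \Bcal_{R,L}\ge5\Psi_R+2c_1\int_R^L\mu_\sigma\frac{\dd\sigma}\sigma
 -C_1\mu_L-o(1)\,m .
\]
Here $o(1)\to0$ as $L\to\infty$, uniformly in $t$ and $R$.
\end{lemma}

\begin{proof}
By Plancherel's theorem, the first term on the right of \eqref{eq:identity} is
\[
 \int\Bigl(\int_{R|\xi|}^{L|\xi|}s^3e^{-s}\dd s\Bigr)|\widehat\rho(\xi)|^2\dd\xi
 \ge6\Psi_R-C\Psi_{L/2}.
\]
In the other two terms, substitute $D^2k=H-\gamma_LI$. Let $v=|u|$, and let
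$q=p/v$ where $v>0$ and $q=0$ elsewhere. Then
$\Repart(\partial_j\bar u\,\partial_lu)=\partial_jv\,\partial_lv+q_jq_l$ almost
everywhere. Symmetrizing in $x$ and $y$, with $\zeta=v(y)q(x)-v(x)q(y)$, we find
\[
 \iint H_{jl}\bigl[\rho(y)q_j(x)q_l(x)-p_j(x)p_l(y)\bigr]
 =\frac12\iint\zeta^TH\zeta\ge0 .
\]
So Lemma~\ref{lem:static} bounds the contribution of $H$ from below. The
contribution of $-\gamma_LI$ is at least $-8\int(\gamma_L*\rho)|\nabla u|^2$,
since its sixth-power term is nonnegative and $|p|\le|u||\nabla u|$.

Two errors remain. For $|x-x(t)|\le L$ we have
$(\gamma_L*\rho)(x)\lesssim\mu_L$. Using \eqref{eq:mu} and \eqref{eq:tight} on
the complement, we get
\[
 8\int(\gamma_L*\rho)|\nabla u|^2\dd x\le C_1\mu_L+o(1)\,m .
\]
For $\Psi_{L/2}$, write $u=u_c+w$ with $u_c=\chi(L^{-1/2}(\cdot-x(t)))u$. Then
$\|\nabla w\|_2=o(1)$ by \eqref{eq:tight}. We also have
$\|u_c\|_2^2\lesssim L^{1/2}m$ and, by H\"older's inequality,
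$\|u_c\|_2^2\lesssim L$. By \eqref{eq:refined},
\[
 \Psi_{L/2}\lesssim\|\Gamma_{L/4}\|_2^2\|u_c\|_2^4+\|w\|_4^4
 \lesssim\bigl(L^{-3/2}+\|\nabla w\|_2^2\bigr)m=o(1)\,m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
\emph{Step 1: the radius.} Since $\Kcal$ is compact and $0\notin\Kcal$, the
$L^2$ norm on a fixed large ball is bounded below on $\Kcal$. By scaling,
$\Psi_{K\ell(t)}(t)\ge c_2\ell(t)$ for some $c_2>0$. Put $\Lambda=K/c_2$. The
function $\sigma\mapsto\sigma/\Lambda-\Psi_\sigma(t)$ is strictly increasing,
and is nonpositive at $\sigma=K\ell(t)$. Its unique zero $R(t)$ is continuous in
$t$ and satisfies
\[
 K\ell(t)\le R(t)\le R_*:=\Lambda\sup a .
\]
Moreover,
$a-\Psi_R\le R\|\rho\|_{\dot H^{1/2}}^2\lesssim R\|\nabla\rho\|_{3/2}^2\lesssim R$.
Since $R(t)=\Lambda\Psi_{R(t)}(t)$, it follows that
\begin{equation}\label{eq:aPsi}
 a(t)\lesssim\Psi_{R(t)}(t).
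\end{equation}

\emph{Step 2: convexity.} For $L>R_*$ define
\[
 \Phi_L(t)=\int_0^L\sigma^3\Bigl(\frac\sigma\Lambda-\Psi_\sigma(t)\Bigr)_+\dd\sigma,
 \qquad 0\le\Phi_L\le L^5/\Lambda .
\]
For $h\in W^{2,\infty}(\R)$, Kato's inequality
$(h_+)''\ge\mathbf 1_{\{h>0\}}h''$ holds in the sense of distributions. Apply it
for each $\sigma$ and integrate. Since $R(t)$ is locally bounded below, Fubini's
theorem gives
\[
 \Phi_L''\ge-\int_{R(t)}^L\sigma^3\Psi_\sigma''\dd\sigma=2\Bcal_{R(t),L}(t).
\]

\emph{Step 3: averaging in $L$.} Let $\kappa=2c_1/C_1$, take $L_0>R_*+1$ large,
and set
\[
 \Phi=L_0^\kappa\int_{L_0}^{L_0^2}\Phi_L\,L^{-1-\kappa}\dd L .
\]
This function is bounded, and the averaging measure has mass comparable to one.
At a fixed time put $J(L)=\int_{L_0}^L\mu_\sigma\dd\sigma/\sigma$. Then
$2c_1J(L)-C_1\mu_L=-C_1L^{1+\kappa}(L^{-\kappa}J(L))'$. By \eqref{eq:mu},
\[
 L_0^\kappa\int_{L_0}^{L_0^2}\bigl(2c_1J(L)-C_1\mu_L\bigr)L^{-1-\kappa}\dd L
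 =-C_1L_0^{-\kappa}J(L_0^2)\ge-CL_0^{-\kappa}(\log L_0)\,m .
\]
Step 2, Lemma~\ref{lem:lower} and \eqref{eq:aPsi} now give
\begin{equation}\label{eq:convex}
 \Phi''\ge c\,a-\eps(L_0)\,m ,
\end{equation}
where $c>0$ is independent of $L_0$, and $\eps(L_0)\to0$ as $L_0\to\infty$.

\emph{Step 4: conclusion.} Let $|I|=T$. Test \eqref{eq:convex} against a smooth
function with values in $[0,1]$ that equals one on $I$, is supported in $3I$,
and has second derivative $O(T^{-2})$. Taking the supremum over $I$ and using
Lemma~\ref{lem:morrey}, we obtain
\[
 c\,[a]_T\le CT^{-1}\|\Phi\|_\infty+C\eps(L_0)\,[a]_T .
\]
Fix $L_0$ so that the last term is absorbed. Then $[a]_T\to0$ as $T\to\infty$.
But $[a]_T$ is nondecreasing in $T$. So $u=0$, contrary to $0\notin\Kcal$.
\end{proof}

\section{Approach to the ground state orbit}\label{sec:approach}

We first remove the restriction on the scale. A maximization replaces the case
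analysis of \cite[Section 4]{KV}.

\begin{proposition}\label{prop:meets}
Let $\Omega\subset\Ncal$ be nonempty, closed, and invariant under the flow and
under all $g_{\lambda,y}$. Then $\Omega\cap\Wcal\ne\emptyset$.
\end{proposition}

\begin{proof}
Take a solution $u$ in $\Omega$ and put $\ell(t)=\ell(u(t))$. We claim that
$\ell(t)^2=o(|t|)$ as $|t|\to\infty$. Otherwise there are times with
$|t_n|\to\infty$ and $|t_n|\lesssim\ell(t_n)^2$. Along a subsequence, the
normalized translates $u_n$ at $t_n$ converge to a global solution $v$ in
$\Omega$, and $s_n=-t_n/\ell(t_n)^2$ converges to some $s_*\in\R$. Then
\[
 \ell(0)/\ell(t_n)=\ell(u_n(s_n))\to\ell(v(s_*))>0,
\]
although $\ell(t_n)\to\infty$. This proves the claim.

Thus $\ell(t)^2-|t|/n$ attains its maximum at some time $t_n$, and
$\ell(t)^2\le\ell(t_n)^2+|t-t_n|/n$ for all $t$. The normalized translates at
these times satisfy $\ell(u_n(s))^2\le1+|s|/n$. A limit of them is a global
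solution $v$ in $\Omega$ with $\ell(v(s))\le1$ for all $s\in\R$. The closure
$\Kcal$ of $\{v(s)^\natural:s\in\R\}$ is a compact subset of
$\Omega\subset\Acal\setminus\{0\}$. By Proposition~\ref{prop:rigidity}, it meets
$\Wcal$.
\end{proof}

Taking $\Omega=\Ncal$, we recover the theorem of \cite{SZ,CH}.

\begin{corollary}\label{cor:below}
We have $E_c=E(W)$. In particular, all solutions in $\Acal$ are global, and
those with energy less than $E(W)$ scatter in both directions.
\end{corollary}

For the rest of the paper, put
\[
 \Sigma=\{f\in\Acal:E(f)=E(W)\},\qquad\delta(f)=G-\|\nabla f\|_2^2 .
\]

\begin{corollary}\label{cor:approach}
If $u$ is a solution in $\Sigma$ with $S_{[0,\infty)}(u)=\infty$, then
$\liminf_{t\to\infty}\delta(u(t))=0$.
\end{corollary}

\begin{proof}
Let $\Omega$ be the set of all strong limits of sequences
$g_{\lambda_n,y_n}^{-1}u(t_n)$ with $t_n\to\infty$. It is closed and invariant
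under the $g_{\lambda,y}$. It is nonempty by Lemma~\ref{lem:PS}, and contained
in $\Ncal$ by (L2). Let $v$ be the solution whose datum is such a limit, and fix
$s\in\R$. By (L2), $g_{\lambda_n,y_n}^{-1}u(t_n+\lambda_n^2s)\to v(s)$, and the
size of $u$ between $t_n$ and $t_n+\lambda_n^2s$ stays bounded. Since
$S_{[T,t_n]}(u)\to\infty$ for each $T$, this forces
$t_n+\lambda_n^2s\to\infty$. Hence $v(s)\in\Omega$, and
Proposition~\ref{prop:meets} applies.
\end{proof}

\section{Dynamics near the ground state orbit}\label{sec:local}

In this section $\|\cdot\|$ is the $\Hone$ norm.

\subsection{Coercivity}
As $(\log\lambda,y)\to\infty$, we have $g_{\lambda,y}W\rightharpoonup0$. Hence
$\Wcal$ is an embedded submanifold of $\Hone$, and every function close to
$\Wcal$ has a nearest point on it. The tangent space at $W$ is
\[
 Z=\operatorname{span}_\R\{iW,\ \tfrac12W+x\cdot\nabla W,\
 \partial_1W,\ \partial_2W,\ \partial_3W\},
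\]
and $W\perp Z$. For small $h=h_1+ih_2$,
\begin{equation}\label{eq:taylor}
 E(W+h)=E(W)+Q(h)+O(\|h\|^3),\qquad
 Q(h)=\frac12\int\bigl(|\nabla h|^2-W^4(5h_1^2+h_2^2)\bigr).
\end{equation}
The eigenvalue problem $-\Delta h=\nu W^4h$ for real $h\in\Hone$ has discrete
spectrum beginning with $1$, $5$, $\frac{35}3$. The first eigenspace is spanned
by $W$, and the second by the four real generators of $Z$; see the appendices of
\cite{Rey,BE}. Consequently,
\begin{equation}\label{eq:coercive}
 Q(h)\ge\tfrac27\|h\|^2\qquad\text{if }h\perp W\text{ and }h\perp Z .
\end{equation}

\begin{lemma}\label{lem:distance}
If $f\in\Sigma$ and $\delta(f)$ is small, there is $w\in\Wcal$ with
$\|f-w\|\lesssim\delta(f)$.
\end{lemma}

\begin{proof}
We have $\|f\|_6^6=G-3\delta(f)$. Optimizing sequences for \eqref{eq:sharp} are
precompact modulo scaling and translation \cite{Lions}, so the distance from $f$
to $\Wcal$ tends to zero with $\delta(f)$. By symmetry, assume that $W$ is a
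nearest point. Then $h=f-W\perp Z$. Write $h=\alpha W+h'$ with $h'\perp W$.
Since $-\Delta W=W^5$, we have $Q(h)=-2G\alpha^2+Q(h')$. Now
\eqref{eq:taylor}, \eqref{eq:coercive} and $E(f)=E(W)$ give
$\|h\|\lesssim|\alpha|$. Finally,
$\delta(f)=-2G\alpha-\|h\|^2$, so $\|h\|\lesssim\delta(f)$.
\end{proof}

\subsection{Exponential convergence}

\begin{lemma}\label{lem:exponential}
There is $\delta_*>0$ such that, if $u$ is a solution in $\Sigma$ with
$\delta(u(t))\le\delta_*$ for all $t\ge0$, then
$\|u(t)-W_\infty\|\lesssim e^{-ct}$ for $t\geq0$, for some $W_\infty\in\Wcal$
and $c>0$.
\end{lemma}

\begin{proof}
Write $\delta(t)=\delta(u(t))$, and choose $w(t)\in\Wcal$ by
Lemma~\ref{lem:distance}. We may assume that $w(0)=W$. Let $[0,T)$ be the
maximal interval on which $\|u(t)-W\|<\eps$. The constants $r$ (large) and
$\eps$ (small) are fixed below, and then $\delta_*\ll\eps$.

Put $\varphi(x)=|x|^2\chi(x/r)$ and
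$V(f)=2\int\nabla\varphi\cdot\Impart(\bar f\nabla f)$. By \eqref{eq:laws},
\[
 \frac{\mathrm d}{\mathrm dt}V(u)=8\bigl(\|\nabla u\|_2^2-\|u\|_6^6\bigr)+\mathcal E(u)
 =16\delta+\mathcal E(u),
\]
where
\[
 \mathcal E(f)=\int_{|x|>r}\Bigl[
 4(\partial_j\partial_k\varphi-2\delta_{jk})\Repart(\partial_j\bar f\,\partial_kf)
 -\Delta^2\varphi\,|f|^2-\tfrac43(\Delta\varphi-6)|f|^6\Bigr]\dd x .
\]
Both $V$ and $\mathcal E$ vanish on $\Wcal$, whose elements are stationary and
have constant phase. Subtracting their values at $w(t)$, we find on $[0,T)$ that
$|V(u)|\lesssim r^2\delta$ and
\[
 |\mathcal E(u)|\lesssim\bigl(\|\nabla W\|_{L^2(|x|>r)}+\|W\|_{L^6(|x|>r)}
 +\eps\bigr)\delta .
\]
Fix $r$ and $\eps$ so that $|\mathcal E(u)|\le8\delta$. Then
\begin{equation}\label{eq:virial}
 \int_s^t\delta(\tau)\dd\tau\lesssim\delta(s)+\delta(t),\qquad0\le s\le t<T .
\end{equation}

Let $P_Z$ be the orthogonal projection onto $Z$. If $\eps$ is small, then
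$\|w(t)-w(s)\|\le2\|P_Z(w(t)-w(s))\|$, because $Z$ is the tangent space at $W$.
Also, $\partial_tu=i(\Delta(u-w)+F(u)-F(w))$ is $O(\delta)$ in $\dot H^{-1}$,
and $\Delta Z\subset\Hone$. Hence $\|\frac{\mathrm d}{\mathrm dt}P_Zu\|\lesssim\delta$.
Together with \eqref{eq:virial}, these bounds give
\begin{equation}\label{eq:cauchy}
 \|u(t)-u(s)\|\lesssim\delta(s)+\delta(t),\qquad0\le s\le t<T .
\end{equation}
For small $\delta_*$, this implies $T=\infty$.

By \eqref{eq:virial}, $\delta$ is integrable, so $\delta(t_n)\to0$ along some
sequence $t_n\to\infty$. By \eqref{eq:cauchy}, $u(t_n)$ converges to some
$W_\infty\in\Wcal$. Taking $t=t_n\to\infty$ in the two estimates gives
\[
 \int_s^\infty\delta(\tau)\dd\tau\lesssim\delta(s),\qquad
 \|u(s)-W_\infty\|\lesssim\delta(s).
\]
The first inequality makes its left side decay exponentially. Thus
$\int_{t-1}^t\|u(s)-W_\infty\|\dd s\lesssim e^{-ct}$. The pointwise bound
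follows from (L3), applied at the stationary solution $W_\infty$.
\end{proof}

\subsection{Reduction to the radial case}

\begin{lemma}\label{lem:radial}
If a solution satisfies $\|u(t)-W\|\lesssim e^{-ct}$ for $t\ge0$ and some $c>0$,
then it is radial.
\end{lemma}

\begin{proof}
It suffices to prove symmetry in every plane through the origin. After a
rotation, the plane is $\{x_1=0\}$. Let $\Theta_t$ be the flow map and
$U_t=D\Theta_t(W)$. Then $h(t)=U_th(0)$ solves the linearized equation, whose
real part is $\partial_th_1=(-\Delta-W^4)h_2$. Applying \eqref{eq:taylor} to
$E(\Theta_t(W+\eps h(0)))=E(W+\eps h(0))$ and letting $\eps\to0$ shows that
$Q(h(t))$ is constant.

Suppose that $h(0)$ is odd in $x_1$; then so is $h(t)$. Write
$h=\alpha\,\partial_1W+h'$ with $h'\perp\partial_1W$. By parity, $h'$ is
orthogonal to $W$ and to all of $Z$. Since $\partial_1W$ is in the kernel of
$Q$, \eqref{eq:coercive} gives
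\[
 \|h'(t)\|^2\lesssim Q(h'(t))=Q(h(0))\lesssim\|h(0)\|^2 .
\]
Pairing the equation for $h_1$ with $\Delta\partial_1W$ gives
$|\dot\alpha|\lesssim\|h_2\|\le\|h'\|$. Therefore
\[
 \|U_th\|\le C(1+|t|)\|h\|\qquad\text{for all $h$ odd in $x_1$ and all }t\in\R .
\]

Let $\tilde u$ be the reflection of $u$. It is also a solution converging to
$W$, and $d=u-\tilde u$ is odd with $\|d(t)\|\lesssim e^{-ct}$. Fix $T$ with
$C(1+T)+1\le e^{cT/2}$. Since $\Theta_{-T}$ is $C^1$ near $W$, for all large $t$
we have
\[
 \|d(t)\|=\|\Theta_{-T}(u(t+T))-\Theta_{-T}(\tilde u(t+T))\|
 \le e^{cT/2}\|d(t+T)\| .
\]
Iteration gives $\|d(t)\|\lesssim e^{ncT/2}e^{-c(t+nT)}$ for every $n$. So
$d(t)=0$, and $u=\tilde u$ by uniqueness.
\end{proof}

\begin{proposition}\label{prop:trapped}
A solution in $\Sigma$ with $0<\delta(u(t))\le\delta_*$ for all $t\ge0$ is a
fixed symmetry transform of $W^-$.
\end{proposition}

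\begin{proof}
By Lemmas~\ref{lem:exponential} and~\ref{lem:radial}, a fixed symmetry transform
of $u$ is radial and converges to $W$ as $t\to\infty$. It has infinite forward
size, which leaves only $W^-$ in Theorem~\ref{thm:DM}.
\end{proof}

\section{Proof of the threshold classification}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The solution lies in $\Sigma$, and it is global by Corollary~\ref{cor:below}.
The case of equal gradient norms follows from \eqref{eq:strict}. In the other
case, $\delta(u(t))>0$ for all $t$.

Suppose that $u$ does not scatter forward, so that $S_{[0,\infty)}(u)=\infty$.
We claim that $\delta(u(t))\le\delta_*$ for all large $t$. If not,
Corollary~\ref{cor:approach} provides times $t_n>t_n'\to\infty$ with
\[
 \delta(u(t_n'))\to0,\qquad\delta(u(t_n))=\delta_*,\qquad
 \delta(u(t))\le\delta_*\quad\text{on }[t_n',t_n].
\]
Along a subsequence, the normalized translates at $t_n$ converge to a global
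solution $v$ in $\Ncal$ with $\delta(v(0))=\delta_*$. In particular, $v$ never
meets $\Wcal$. The rescaled times $s_n=(t_n'-t_n)/\ell(u(t_n))^2$ tend to
$-\infty$, since a finite limit point $s_*$ would satisfy $\delta(v(s_*))=0$.
Therefore $0<\delta(v(s))\le\delta_*$ for all $s\le0$. By
Proposition~\ref{prop:trapped}, $\overline{v(-s)}$ is a fixed symmetry transform
of $W^-$. But then $v$ has finite forward size, contrary to $v(0)\in\Ncal$.

This proves the claim, and Proposition~\ref{prop:trapped} shows that $u$ is a
fixed symmetry transform of $W^-$. If $u$ does not scatter backward, the same
argument applied to $\overline{u(-t)}$ puts $u$ in the third class. The three
classes are disjoint, because $W^-$ scatters backward but not forward.
\end{proof}

\end{document}
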